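\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptions}{The Assumptions}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hh}{\widehat{h}}
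\newcommand{\hP}{\widehat{P}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Markov partitions for coarse expanding systems]{Markov partitions and thermodynamic formalism for coarse expanding systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coarse expanding conformal (CXC) systems of P.~Ha\"issinsky and K.~M.~Pilgrim are expanding branched coverings whose branch sets and postcritical sets may be infinite.

We prove that every such system has a finite Markov partition, and is a bounded-to-one, generically one-to-one factor of a mixing subshift of finite type. The partition exists under the expansion and irreducibility axioms alone. For example, a rational map is topologically Collet--Eckmann if and only if its Julia set is a finite-to-one H\"older factor of such a subshift.

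We deduce that every CXC system has a unique equilibrium state for each H\"older continuous potential, and a rational zeta function. We also prove level-$2$ large deviation principles for iterated preimages and periodic points, for all continuous potentials and without the degree axiom.

Without that axiom, entropy must be corrected by the integral of the logarithm of the local degree. The correction is unavoidable: in each dimension at least three, we construct an expanding branched covering of the sphere whose topological entropy is smaller than the logarithm of its degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{Background and motivation}
The ergodic theory of uniformly hyperbolic and uniformly expanding maps rests on Markov partitions. They present the map as a finite-to-one quotient of a subshift of finite type, and thereby yield equilibrium states, statistical laws, and rational zeta functions (see \cite{Bo75,Man71,PP90,PU10,Ru04}). A map with a branch point in its chaotic set is not expansive, and the classical constructions do not apply to it.

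P.~Ha\"issinsky and K.~M.~Pilgrim \cite{HP09} gave an axiomatic framework for expanding maps with branch points. We call a finite branched covering $f\colon\fX_1\to\fX_0$ with repellor $X$ a \emph{coarse expanding system} if it satisfies their expansion and irreducibility axioms. It is a \emph{topological coarse expanding conformal (CXC) system} if it also satisfies their degree axiom [\textbf{Deg}]. The definitions are recalled in Section~\ref{s:prelim}. Semihyperbolic rational maps and Latt\`es type maps of manifolds are CXC. All expanding Thurston maps, and all rational maps satisfying the topological Collet--Eckmann (TCE) condition, are coarse expanding.

Markov partitions for branched systems have mostly come from postcritical finiteness. High iterates of an expanding Thurston map have them, by the work of M.~Bonk and D.~Meyer \cite{BM17} (see also \cite{CFP07}). These partitions underlie the results on equilibrium states, large deviations, and periodic orbits in \cite{Li15,Li18,LS24,LZ18}. Related finiteness properties are studied in \cite{HP11}.

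Less is known for general systems. For a CXC system, the measure of maximal entropy is unique and describes the distribution of preimages and periodic points \cite{HP09}. T.~Das, F.~Przytycki, G.~Tiozzo, M.~Urba\'nski, and A.~Zdunik \cite{DPTUZ21} proved uniqueness of equilibrium states for H\"older continuous potentials under three further hypotheses: the branch set is finite; the ambient spaces stay path-connected when a countable set is removed; and either no branch point is periodic or the system lives on the $2$-sphere. They report that Ha\"issinsky obtained a similar statement independently. Their tool is the geometric coding tree of \cite{Pr85}, which gives a semiconjugacy from a full shift that need not be almost everywhere injective (compare \cite{Ka06}).

Z.~Li and H.~Zheng \cite{LZ23} proved that metric CXC systems are asymptotically $h$-expansive, so that equilibrium states exist. Under the first two hypotheses above, they also obtained a level-$2$ large deviation principle for iterated preimages. They identify the lack of Markov partitions as the source of their main technical difficulties, and they propose to study large deviations without [\textbf{Deg}].

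We show that Markov partitions always exist, and we use them to develop the thermodynamic formalism of all coarse expanding systems.

\subsection{Main results}
H\"older continuity on $X$ refers to any metric in which the good open sets shrink exponentially; such a metric always exists (see Section~\ref{s:assumptions}). We write $B$ for the set of branch points in $X$, and
\[
D(x)\coloneqq\sup_{n\in\N}\deg(f^n;x)\in\N\cup\{+\infty\}.
\]
A \emph{Markov partition} is a finite cover of $X$ by closed sets with pairwise disjoint interiors, such that each member $R$ is the closure of its interior, $f$ is injective on the interior of $R$, and $f(R)$ is a union of members.

\begin{thmx}[Markov partitions]\label{t:A}
Let $f$ be a coarse expanding system of degree $d$ with repellor $X$. There is a finite primitive directed graph, with $M$ vertices say, in which exactly $d$ edges end at each vertex, and a H\"older continuous surjection $\pi\colon\Sigma\to X$ from its one-sided edge shift, such that $\pi\circ\sigma=f\circ\pi$ and the following statements hold:
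\begin{enumerate}
\item[(i)] If $\omega\in\Sigma$ and $f(y)=\pi(\omega)$, then $\pi$ sends exactly $\deg(f;y)$ points of $\sigma^{-1}(\omega)$ to $y$.
\item[(ii)] $D(x)\leq\card\pi^{-1}(x)\leq M\cdot D(x)$ for each $x\in X$.
\item[(iii)] $\card\pi^{-1}(x)=1$ for all $x$ in a dense $G_\delta$ subset of $X$.
\item[(iv)] The images of the cylinders of length one form a Markov partition.
\end{enumerate}
The mesh of the partition can be taken arbitrarily small. If $f$ is a topological CXC system, then $\pi$ is bounded-to-one.
\end{thmx}

No iterate is taken, and nothing is assumed about the size of the branch set or the orbits of its points. We do not claim that the boundary of the partition is forward invariant. This is impossible when a branch point has a dense orbit. For rational maps, the existence of such a coding turns out to characterize a familiar class.

\begin{thmx}[Rational maps]\label{t:B}
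A rational map $f$ of degree at least two satisfies the TCE condition if and only if its restriction to the Julia set is a finite-to-one factor of a mixing one-sided subshift of finite type, by a map that is H\"older continuous for the spherical metric. In this case the Julia set has a Markov partition, and the factor map can be chosen bounded-to-one and generically one-to-one.
\end{thmx}

For an invariant probability measure $\nu$ on $X$ and a function $\phi\in C(X)$, define the \emph{corrected entropy} and the \emph{corrected pressure} by
\begin{equation}\label{e:hhat}
\hh(\nu)\coloneqq h_\nu(f)+\int\log\deg(f;x)\diff\nu(x),\qquad
\hP(\phi)\coloneqq\sup_\nu\Bigl(\hh(\nu)+\int\phi\diff\nu\Bigr).
\end{equation}
The integral of $\log\deg(f;\cdot)$ already occurs in the entropy estimates of \cite[Section~3.4]{HP09}. For CXC systems it vanishes, so $\hh$ and $\hP$ are the usual entropy and pressure.

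\begin{thmx}[Equilibrium states]\label{t:C}
Let $f$ be a coarse expanding system of degree $d$. Then $\hh$ is upper semi-continuous and $\hP(0)=\log d$. For each H\"older continuous $\phi$, the following statements hold:
\begin{enumerate}
\item[(i)] The supremum in \eqref{e:hhat} is attained by a unique measure $\mu_\phi$. It has full support, is mixing, and has exponential decay of correlations for H\"older continuous observables.
\item[(ii)] If $\mu_\phi(B)=0$, then $P(f,\phi)=\hP(\phi)$, the measure $\mu_\phi$ is the unique equilibrium state for $\phi$, and $\pi$ is an isomorphism from the equilibrium state for $\phi\circ\pi$ onto $\mu_\phi$. If $\mu_\phi(B)>0$, then $h_\nu(f)+\int\phi\diff\nu<\hP(\phi)$ for each invariant $\nu$.
\item[(iii)] We have $\mu_\phi(B)=0$ if $f$ is a topological CXC system, and also if at most countably many points of $B$ have a dense orbit in $X$.
\end{enumerate}
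\end{thmx}

Thus the three hypotheses of \cite{DPTUZ21} are unnecessary for CXC systems, and a finite branch set suffices by itself.

Next we count periodic points. Put
\[
Z_n(\phi)\coloneqq\sum_{x\in\Fix(f^n)}\deg(f^n;x)\,e^{S_n\phi(x)},\qquad
\zeta_\phi(z)\coloneqq\exp\sum_{n=1}^{\infty}\frac{z^n}{n}Z_n(\phi).
\]
A CXC system has no periodic branch points, so its $\zeta_0$ is the Artin--Mazur zeta function.

\begin{thmx}[Zeta functions]\label{t:D}
Let $f$ be a coarse expanding system. Then $\zeta_0$ is a rational function. For each H\"older continuous $\phi$ there is $\rho\in(0,1)$ such that
\[
Z_n(\phi)=e^{n\hP(\phi)}\bigl(1+O(\rho^n)\bigr).
\]
In particular, $\bigl(1-ze^{\hP(\phi)}\bigr)\zeta_\phi(z)$ extends to a holomorphic function without zeros on $\{|z|<e^{-\hP(\phi)}/\rho\}$.
\end{thmx}

A prime orbit theorem follows (Corollary~\ref{c:POT}). The next result settles the problem on large deviations proposed in \cite[Subsection~1.2]{LZ23}, as far as the removal of [\textbf{Deg}] is concerned. Write $\Delta_n(x)\coloneqq\frac1n\sum_{k=0}^{n-1}\delta_{f^k(x)}$.

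\begin{thmx}[Level-$2$ large deviation principles]\label{t:E}
Let $f$ be a coarse expanding system and $\phi\in C(X)$. Suppose either that $Y_n=\Fix(f^n)$ for all $n$, or that $Y_n=f^{-n}(x_n)$ for an arbitrary sequence $\{x_n\}$ in $X$. Then the measures
\[
\Omega_n\coloneqq\frac{\sum_{y\in Y_n}\deg(f^n;y)\,e^{S_n\phi(y)}\,\delta_{\Delta_n(y)}}{\sum_{y\in Y_n}\deg(f^n;y)\,e^{S_n\phi(y)}},
\]
defined for large $n$, satisfy the large deviation principle on $\cP(X)$ with rate function
\[
I^\phi(\nu)\coloneqq\begin{cases}\hP(\phi)-\hh(\nu)-\int\phi\diff\nu&\text{if $\nu$ is invariant},\\ +\infty&\text{otherwise}.\end{cases}
\]
If $\phi$ is H\"older continuous, the same holds for $\Omega_n\coloneqq(\Delta_n)_*\mu_\phi$, and all three sequences converge to the Dirac measure at $\mu_\phi$.
\end{thmx}

For H\"older continuous potentials, large deviation principles were known for TCE rational maps \cite{CRL11}, for expanding Thurston maps \cite{Li15,LS24}, and in the setting of \cite{LZ23}. The rate function in \cite{LS24} is defined by a lower semi-continuous regularization. Since rate functions are unique, Theorem~\ref{t:E} computes it explicitly.

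Finally, the correction in \eqref{e:hhat} cannot be dispensed with.

\begin{thmx}[Entropy and degree]\label{t:F}
\leavevmode
\begin{enumerate}
\item[(i)] For each integer $q\geq3$, there is a coarse expanding system $f\colon S^q\to S^q$, with repellor $S^q$, such that $h_{\mathrm{top}}(f)<\log\deg(f)$.
\item[(ii)] There is a coarse expanding system that has no measure of maximal entropy.
\end{enumerate}
\end{thmx}

On a surface $B$ is finite, so neither phenomenon occurs there by Theorem~\ref{t:C}. Part~(i) also contrasts with the inequality $h_{\mathrm{top}}\geq\log|\deg|$ for $C^1$ maps \cite{MP77}. Part~(ii) shows that the existence theorem of \cite{LZ23} fails without [\textbf{Deg}].

\begin{remark}
Our coding uses no path lifting. We choose finitely many connected open sets so that each pullback of one of them lies in a designated one. We then distribute $d$ labels among the pullbacks according to their degrees, consistently at all scales. Describing a system by a covering map together with an inclusion goes back to \cite{IS10,Ne14}. The signed count of periodic points follows the idea of A.~Manning \cite{Man71}, and the passage from pressure to large deviations follows that of Y.~Kifer \cite{Ki90}.
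\end{remark}

\subsection{Structure of the paper}
Sections~\ref{s:notation} through~\ref{s:assumptions} contain notation, background, and the standing assumptions. In Section~\ref{s:markov}, we construct the coding and prove Theorems~\ref{t:A} and~\ref{t:B}. Sections~\ref{s:equilibrium}, \ref{s:zeta}, and~\ref{s:LD} treat equilibrium states, periodic points, and large deviations, and contain the proofs of Theorems~\ref{t:C}, \ref{t:D}, and~\ref{t:E}, respectively. The examples of Theorem~\ref{t:F} are built in Section~\ref{s:examples}.

\section{Notation}\label{s:notation}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For a continuous self-map $g$ of a compact metric space $Z$, the symbols $\cP(Z)$ and $\cM(Z,g)$ stand for the Borel probability measures and the invariant ones, with the weak$^*$ topology. The set of fixed points is $\Fix(g)$, Birkhoff sums are $S_n\phi=\sum_{k<n}\phi\circ g^k$, and $P(g,\phi)$ is the topological pressure. Entropy, pressure, periodic points, and interiors for a system $f$ always refer to its restriction $f_X$ to the repellor $X$.

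A sequence $\{\Omega_n\}$ of Borel probability measures on $\cP(Z)$ satisfies the \emph{large deviation principle} with a lower semi-continuous rate function $I$ if $\liminf\frac1n\log\Omega_n(E)\geq-\inf_EI$ for open $E$ and $\limsup\frac1n\log\Omega_n(E)\leq-\inf_EI$ for closed $E$.

\section{Preliminaries}\label{s:prelim}

\subsection{Finite branched covering maps}
Let $g\colon Y\to Z$ be a continuous map of locally compact Hausdorff spaces whose fibers have finite maximal cardinality $d$. The \emph{local degree} $\deg(g;y)$ is the least $k$ such that $g$ is at most $k$-to-one near $y$. The map is a \emph{finite branched covering} (FBC) of degree $d$ if the local degrees in each fiber add up to $d$, and each $y\in Y$ has a compact neighborhood $U$ with $\sum_{y'\in U\cap g^{-1}(z)}\deg(g;y')=\deg(g;y)$ for all $z$ near $g(y)$.

By \cite[Section~2.1]{HP09}, an FBC is open, closed, proper, and onto. Its branch set $B_g\coloneqq\{y:\deg(g;y)>1\}$ and the image $g(B_g)$ are closed and nowhere dense. Compositions of FBCs are FBCs, and local degrees multiply.

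\subsection{Coarse expanding systems}\label{ss:CE}
We follow \cite[Section~2.2]{HP09}. The spaces $\fX_0$ and $\fX_1$ are Hausdorff, locally compact, and locally connected, with finitely many components, and $\fX_1$ is open and relatively compact in $\fX_0$. The map $f\colon\fX_1\to\fX_0$ is an FBC of degree $d\geq2$. The \emph{repellor} $X$ is the set of points whose orbits stay in $\fX_1$. It is compact and totally invariant, and $f_X$ is required to be an FBC of degree $d$. The local degrees of $f_X$ are at most those of $f$ and have the same sums over fibers, so they agree. Thus $B=B_f\cap X$ is the branch set of $f_X$.

An \emph{$n$-pullback} of a connected open set $W\subseteq\fX_0$ is a component of $f^{-n}(W)$, and a \emph{pullback} is a $1$-pullback. By \cite[Lemmas~2.1.2 and~2.1.3]{HP09}, each pullback $V$ of $W$ is open, $f(V)=W$, and
\begin{equation}\label{e:degV}
\deg V\coloneqq\sum_{y\in V\cap f^{-1}(x)}\deg(f;y)
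\end{equation}
does not depend on $x\in W$.

Let $\cU_0$ be a finite cover of $X$ by connected open subsets of $\fX_1$ that meet $X$. Let $\cU_n$ consist of the $n$-pullbacks of its members. The members of the covers $\cU_n$ are called \emph{good open sets}; they all meet $X$. The axioms are as follows.
\begin{itemize}
\item[] [\textbf{Expans}] For every finite cover of $X$ by open subsets of $\fX_0$, and all large $n$, each member of $\cU_n$ lies in a member of that cover.
\item[] [\textbf{Irred}] For every nonempty open subset $O$ of $X$, we have $f^n(O)=X$ for all large $n$.
\item[] [\textbf{Deg}] The degrees of the maps $f^k\colon V\to f^k(V)$, with $V\in\cU_{n+k}$ and $n,k\in\N$, are bounded.
\end{itemize}
We call $f$ a \emph{coarse expanding system} if the first two axioms hold for some $\cU_0$, and a \emph{topological CXC system} if all three do. Note that [\textbf{Deg}] makes the function $D$ bounded.

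\begin{lemma}\label{l:basic}
Let $f$ be a coarse expanding system.
\begin{enumerate}
\item[(i)] Let $V,W\subseteq\fX_0$ be connected and open, with $\cl V$ a compact subset of $W$. Then the closure of each $n$-pullback of $V$ is a compact subset of an $n$-pullback of $W$.
\item[(ii)] If $Y$ is a neighborhood of $x\in X$, then for large $n$ each member of $\cU_n$ containing $x$ lies in $Y$.
\item[(iii)] There is $N\in\N$ with the following property. For all $p\in X$ and $m\in\N_0$, there are $U\in\cU_m$ and an open set $O$ with $p\in O\subseteq U$, such that $\cl V\subseteq U$ whenever $j\geq m+N$ and $V\in\cU_j$ meets $O$.
\end{enumerate}
\end{lemma}
\begin{proof}
The closure in (i) is connected and lies in the compact set $f^{-n}(\cl V)\subseteq f^{-n}(W)$. For (ii), apply [\textbf{Expans}] to the cover formed by the interior of $Y$ and $\fX_0\setminus\{x\}$.

For (iii), choose for each $U\in\cU_0$ an open set $U'$ whose closure is a compact subset of $U$, so that the sets $U'$ still cover $X$. Each point of $X$ has an open neighborhood $Y$ such that, for each $U$, either $Y\cap U'=\emptyset$ or $\cl Y\subseteq U$. By [\textbf{Expans}], there is $N$ such that each $V\in\cU_j$ with $j\geq N$ lies in such a $Y$. This proves the case $m=0$, with $O=U'$. In general, let $U$ and $O$ be the sets obtained for $f^m(p)$ and level $0$, and let $\widetilde U$ be the $m$-pullback of $U$ containing $p$. By (i), the sets $\widetilde U$ and $\widetilde U\cap f^{-m}(O)$ have the required property.
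\end{proof}

\subsection{Subshifts of finite type}
The \emph{edge shift} $\Sigma$ of a finite directed graph is the space of one-sided infinite paths $e_0e_1\cdots$, with the shift map $\sigma$ and the metric $2^{-\min\{k:e_k\neq e_k'\}}$. Loops and multiple edges are allowed. The graph is \emph{primitive} if, for all large $n$, there is a path of length $n$ from any vertex to any vertex.

On a closed invariant subset of $\Sigma$, entropy is upper semi-continuous, and the exponential growth rate of $\sum_{\Fix(\sigma^n)}e^{S_n\psi}$ is at most the pressure of $\psi$. We also need the following classical results; see \cite{Bo75,PP90}, and \cite[Theorem~5.29]{Ru04} for (iii).

\begin{prop}\label{p:SFT}
Let $\Sigma$ be the edge shift of a primitive graph, and let $\psi,\psi'$ be H\"older continuous.
\begin{enumerate}
\item[(i)] There is a unique equilibrium state $m_\psi$ for $\psi$. It has full support, is mixing, and has exponential decay of correlations for H\"older continuous observables. The function $t\mapsto P(\sigma,\psi+t\psi')$ is real analytic.
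\item[(ii)] $\frac1n\log\sum_{\sigma^{-n}(\omega)}e^{S_n\psi}\to P(\sigma,\psi)$ uniformly in $\omega$, and $\frac1n\log\int e^{S_n\psi'}\diff m_\psi\to P(\sigma,\psi+\psi')-P(\sigma,\psi)$.
\item[(iii)] $\sum_{\Fix(\sigma^n)}e^{S_n\psi}=e^{nP(\sigma,\psi)}(1+O(\rho^n))$ for some $\rho\in(0,1)$.
\end{enumerate}
\end{prop}

\begin{theorem}[Ledrappier \& Walters \cite{LW77}]\label{t:LW}
Let $g$ be a continuous self-map of a compact metric space $Z$, and let $\pi\colon\Sigma\to Z$ be a continuous surjection from an edge shift with $\pi\circ\sigma=g\circ\pi$. Let $N_n(z)$ be the number of paths of length $n$ that begin a point of $\pi^{-1}(z)$. Then for each $\nu\in\cM(Z,g)$,
\[
\sup\{h_m(\sigma):m\in\cM(\Sigma,\sigma),\ \pi_*m=\nu\}=h_\nu(g)+\int\limsup_{n\to+\infty}\frac1n\log N_n(z)\diff\nu(z).
\]
\end{theorem}

\section{The Assumptions}\label{s:assumptions}
The following hypotheses are in force in Sections~\ref{s:markov} through~\ref{s:LD}.

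\begin{assumptions}
\leavevmode
\begin{enumerate}
\item[(1)] $f\colon\fX_1\to\fX_0$ is a coarse expanding system of degree $d\geq2$, with repellor $X$ and covers $\{\cU_n\}_{n\in\N_0}$.
\item[(2)] $X$ carries a metric, compatible with its topology, for which there are $C>0$ and $\theta\in(0,1)$ with $\diam(U\cap X)\leq C\theta^n$ for all $n\in\N_0$ and $U\in\cU_n$.
\end{enumerate}
\end{assumptions}

A metric as in (2) always exists; see \cite[Theorem~3.2.5]{HP09} and \cite[Theorem~2.12]{DPTUZ21}. For a metric CXC system the given metric will do, by \cite[Proposition~2.6.5]{HP09}. We do not assume [\textbf{Deg}].

\section{Markov partitions}\label{s:markov}

\subsection{Basic concepts}
Let $\{W_i\}_{i\in I}$ be a finite family of nonempty connected open subsets of $\fX_0$, each contained in a good open set. Put
\[
\cT_n\coloneqq\{(i,V):i\in I\text{ and $V$ is an $n$-pullback of }W_i\},
\]
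and identify $\cT_0$ with $I$. For $t=(i,V)$, write $|t|\coloneqq V$. Define $F\colon\cT_{n+1}\to\cT_n$ by $F(i,V)\coloneqq(i,f(V))$.

An \emph{inclusion rule} is a map $\iota\colon\cT_1\to I$ with $V\subseteq W_{\iota(i,V)}$. It extends to maps $\iota\colon\cT_{n+1}\to\cT_n$ as follows: $\iota(i,V)\coloneqq(j,V^+)$, where $j=\iota(i,f^n(V))$ and $V^+$ is the $n$-pullback of $W_j$ containing $V$. Thus $|t|\subseteq|\iota t|$, and $F\iota=\iota F$ on $\cT_n$ for $n\geq2$.

\begin{definition}[Markov family]\label{d:family}
A \emph{Markov family} is such a family together with an inclusion rule for which there is $N_0\in\N$ such that $\cl{|t|}\subseteq|\iota^{N_0}t|$ for all $t\in\cT_{N_0}$.
\end{definition}

These closures are compact, since $|t|\subseteq\fX_1$. By Lemma~\ref{l:basic}~(i), the same inclusion then holds for all $t\in\cT_n$ with $n\geq N_0$.

\begin{definition}[Itinerary]
For $x\in X$, put $I(x)\coloneqq\{i\in I:x\in W_i\}$. Define $\tau_x\colon I(f(x))\to I(x)$ by $\tau_x(i)\coloneqq\iota(i,V)$, where $V$ is the pullback of $W_i$ containing $x$. An \emph{itinerary} of $x$ is a sequence $(i_k)_{k\in\N_0}$ with $i_k\in I(f^k(x))$ and $i_k=\tau_{f^k(x)}(i_{k+1})$ for all $k$.
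\end{definition}

Two itineraries of $x$ that agree at some time agree at all earlier times. Distinct itineraries therefore differ at all large times, and so
\begin{equation}\label{e:itin}
\text{each point of $X$ has at most $\card I$ itineraries.}
\end{equation}

\subsection{Technical lemmas}
Fix a Markov family. The following lemma provides a substitute for inverse branches.

\begin{lemma}[Labels]\label{l:labels}
There are maps $g_1,\dots,g_d\colon\cT_n\to\cT_{n+1}$, for $n\in\N_0$, such that:
\begin{enumerate}
\item[(i)] $Fg_at=t$, and each $t'\in F^{-1}(t)$ equals $g_at$ for exactly $\deg|t'|$ values of $a$;
\item[(ii)] $\iota g_a=g_a\iota$ on $\cT_n$ for $n\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The degrees of the pullbacks of $W_i$ add up to $d$, so we can define the maps on $\cT_0$. Suppose they are defined on $\cT_{n-1}$, and let $t\in\cT_n$. The map $\iota\colon F^{-1}(t)\to F^{-1}(\iota t)$ sends each pullback of $|t|$ to the pullback of $|\iota t|$ containing it. Evaluating \eqref{e:degV} at a point of $|t|$, we get for each $u\in F^{-1}(\iota t)$ that
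\[
\card\{a:g_a\iota t=u\}=\deg|u|=\sum_{t'\in F^{-1}(t),\ \iota t'=u}\deg|t'|.
\]
Distribute the labels on the left among the $t'$ on the right, giving $\deg|t'|$ labels to $t'$, and let $g_at$ be the element that receives $a$. Then (i) and (ii) hold.
\end{proof}

The \emph{graph} of the family has vertex set $I$. For each $a\in\{1,\dots,d\}$ and $i\in I$, it has an edge $(a,i)$ from $\iota g_a(i)$ to $i$. Thus exactly $d$ edges end at each vertex. We write a point of its edge shift $\Sigma$ as $\omega=(a_k,i_{k+1})_{k\in\N_0}$ and call $(i_k)_{k\in\N_0}$ its \emph{vertex sequence}, where $i_k=\iota g_{a_k}(i_{k+1})$. Put
\[
t_n(\omega)\coloneqq g_{a_0}g_{a_1}\cdots g_{a_{n-1}}(i_n)\in\cT_n.
\]
By Lemma~\ref{l:labels},
\begin{equation}\label{e:tn}
\iota t_{n+1}(\omega)=t_n(\omega),\qquad t_{n+1}(\omega)=g_{a_0}t_n(\sigma\omega),\qquad Ft_{n+1}(\omega)=t_n(\sigma\omega).
\end{equation}
The sets $|t_n(\omega)|$ decrease, and by Definition~\ref{d:family} they have a common point. This point never leaves $\fX_1$, so it lies in $X$. Each $|t_n(\omega)|$ lies in a good open set of level at least $n$. By Lemma~\ref{l:basic}~(ii), the common point is therefore unique, and we denote it by $\pi(\omega)$.

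By \eqref{e:tn}, we have $\pi\circ\sigma=f\circ\pi$, and the vertex sequence of $\omega$ is an itinerary of $\pi(\omega)$. Since $t_n(\omega)$ depends only on the first $n$ edges when $n\geq1$, the map $\pi$ is H\"older continuous. Its fibers have an exact description.

\begin{prop}[Fibers]\label{p:fibers}
Let $(i_k)$ be an itinerary of $x\in X$. There are sets $A_k\subseteq\{1,\dots,d\}$ with $\card A_k=\deg(f;f^k(x))$ such that the points of $\pi^{-1}(x)$ with vertex sequence $(i_k)$ are exactly the sequences $(a_k,i_{k+1})_{k\in\N_0}$ with $a_k\in A_k$ for all $k$. The set $A_k$ depends only on the point $f^k(x)$ and the sequence $(i_{k+1},i_{k+2},\dots)$.
\end{prop}
\begin{proof}
Let $t^k_n\coloneqq(i_{k+n},V)\in\cT_n$, where $V$ is the $n$-pullback of $W_{i_{k+n}}$ containing $f^k(x)$. Then $\iota t^k_{n+1}=t^k_n$ and $Ft^k_{n+1}=t^{k+1}_n$. Put
\[
A_{k,n}\coloneqq\{a:g_at^{k+1}_n=t^k_{n+1}\},\qquad A_k\coloneqq\bigcap_{n\in\N_0}A_{k,n}.
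\]
Applying $\iota$ and Lemma~\ref{l:labels}~(ii) gives $A_{k,n+1}\subseteq A_{k,n}$. By Lemma~\ref{l:labels}~(i), $\card A_{k,n}=\deg|t^k_{n+1}|$. For large $n$, Lemma~\ref{l:basic}~(ii) shows that $f^k(x)$ is the only preimage of $f^{k+1}(x)$ in $|t^k_{n+1}|$. Hence $\card A_k=\deg(f;f^k(x))$ by \eqref{e:degV}. The last assertion is clear from the definition.

Suppose that $a_k\in A_k$ for all $k$. Then $\iota g_{a_k}(i_{k+1})=\iota t^k_1=i_k$, so $\omega=(a_k,i_{k+1})_k$ is a point of $\Sigma$ with vertex sequence $(i_k)$. Induction on $n$, using \eqref{e:tn}, gives $t_n(\sigma^k\omega)=t^k_n$ for all $k$ and $n$. So $\pi(\omega)=x$.

Conversely, let $\omega\in\pi^{-1}(x)$ have vertex sequence $(i_k)$. Then $t_n(\sigma^k\omega)$ has index $i_{k+n}$ and its set contains $f^k(x)$, so it equals $t^k_n$. By \eqref{e:tn}, $a_k\in A_{k,n}$ for all $k$ and $n$.
\end{proof}

\begin{cor}\label{c:fibers}
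For each Markov family, the following statements hold:
\begin{enumerate}
\item[(i)] If $f(y)=\pi(\omega)$, then $\pi$ sends exactly $\deg(f;y)$ points of $\sigma^{-1}(\omega)$ to $y$.
\item[(ii)] If $x$ has exactly $s\geq1$ itineraries, then $\card\pi^{-1}(x)=sD(x)$. With $N_n$ as in Theorem~\ref{t:LW}, we have $\deg(f^n;x)\leq N_n(x)\leq s\deg(f^n;x)$.
\item[(iii)] Let $x\in\Fix(f^n)$ and $\kappa_x\coloneqq\tau_x\circ\tau_{f(x)}\circ\dots\circ\tau_{f^{n-1}(x)}\colon I(x)\to I(x)$. Each point of $\Fix(\sigma^n)\cap\pi^{-1}(x)$ starts at a fixed point of $\kappa_x$, and exactly $\deg(f^n;x)$ of them start at each fixed point.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), note that the vertex sequence of $\omega$ extends in exactly one way to an itinerary of $y$. The points in question then correspond to the elements of the set $A_0$ for that itinerary. Statement~(ii) follows from $\prod_{k<n}\card A_k=\deg(f^n;x)$. For (iii), the $n$-periodic itineraries of $x$ correspond to the fixed points of $\kappa_x$, and for each of them the sequence $(A_k)$ is $n$-periodic.
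\end{proof}

It remains to find a Markov family in which most points have a single itinerary.

\begin{prop}[A synchronized family]\label{p:sync}
There is a Markov family whose graph is primitive and whose map $\pi$ is onto, together with an index $\ast\in I$ and a nonempty open subset $O$ of $X$, such that $\tau_x$ is constant with value $\ast$ for each $x\in O$. The sets $W_i$ can be taken to be good open sets of arbitrarily large level.
\end{prop}
\begin{proof}
\textit{Step 1.} We choose $O$. Let $N$ be as in Lemma~\ref{l:basic}~(iii). Two distinct points of $X$ with the same image cannot both be periodic, so there is a non-periodic point $p\in X$. For a large $m$, let $U_\ast\in\cU_m$ and $O$ be given by Lemma~\ref{l:basic}~(iii). By Lemma~\ref{l:basic}~(ii), we may assume that $f^j(p)\notin\cl{U_\ast}$ for $1\leq j\leq N$. Shrink $O$ around $p$ so that it meets no $j$-pullback of $U_\ast$ with $1\leq j\leq N$.

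\smallskip
\textit{Step 2.} We define the family. Its indices are pairs $(\ell,W)$, where $\ell$ is called the level and $W_{(\ell,W)}\coloneqq W$. They are of two kinds:
\begin{itemize}
\item $(m+j,W)$, where $0\leq j<N$ and $W$ is a $j$-pullback of $U_\ast$;
\item $(\ell,W)$, where $m+N\leq\ell<m+2N$ and $W\in\cU_\ell$.
\end{itemize}
Put $\ast\coloneqq(m,U_\ast)$. Let $i=(\ell,W)$ be an index and $V\in\cU_{\ell+1}$ a pullback of $W$. There are three cases.
\begin{enumerate}
\item[(a)] If $V$ meets $O$, put $\iota(i,V)\coloneqq\ast$. By Step~1, $i$ is of the second kind, so $\cl V\subseteq U_\ast$.
\item[(b)] If $V$ misses $O$ and $\ell+1<m+2N$, put $\iota(i,V)\coloneqq(\ell+1,V)$.
\item[(c)] If $V$ misses $O$ and $\ell+1=m+2N$, put $\iota(i,V)\coloneqq(m+N,U)$, where $U\in\cU_{m+N}$ contains $\cl V$. Such a $U$ exists by Lemma~\ref{l:basic}~(iii), applied to a point of $V\cap X$.
\end{enumerate}
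Case~(b) raises the level by one, so it cannot occur $2N$ times in a row. In cases (a) and (c), the closure of $V$ lies in the new set. By Lemma~\ref{l:basic}~(i), we have a Markov family with $N_0=2N$. We now replace $O$ by $O\cap X$. By (a), $\tau_x\equiv\ast$ for $x\in O$.

\smallskip
\textit{Step 3.} We make the graph primitive. Let $i$ be an index and $x\in W_i\cap X$. For all large $n$, [\textbf{Irred}] gives $y\in O$ with $f^n(y)=x$. Applying $\tau_{f^{n-1}(y)},\dots,\tau_y$ to $i$ in turn produces a path of length $n$ from $\ast$ to $i$.

Keep only those indices from which there is a path to $\ast$. If $i$ is kept, then so is each $\iota(i,V)$, so we still have a Markov family. The paths just constructed from $\ast$ to a kept index use only kept indices. Hence the new graph is primitive.

Finally, $\pi(\Sigma)$ is compact and nonempty, and it contains its own preimage under $f$ by Corollary~\ref{c:fibers}~(i). By [\textbf{Irred}] it is dense, so it equals $X$.
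\end{proof}

From now on, $I$, $\Sigma$, $\pi$, and $O$ refer to the family of Proposition~\ref{p:sync}, unless stated otherwise.

\subsection{Proofs of Theorems~\ref{t:A} and~\ref{t:B}}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Statements (i) and (ii) follow from Corollary~\ref{c:fibers} and \eqref{e:itin}. They imply the last assertion of the theorem, since [\textbf{Deg}] bounds $D$.

Let $G$ be the set of points whose orbits visit $O$ infinitely often and never meet $B$. It is a dense $G_\delta$ by [\textbf{Irred}], because $f_X$ is open and $B$ is closed and nowhere dense. An itinerary takes the value $\ast$ at each visit to $O$, and this determines all its earlier terms. So each $x\in G$ has one itinerary, and $D(x)=1$. Corollary~\ref{c:fibers}~(ii) now gives (iii).

Each $f^n(B)$ is nowhere dense, since it consists of branch values of $f_X^n$. So there is $x_0\in G\setminus\bigcup_{n\in\N}f^n(B)$. All iterated preimages of $x_0$ lie in $G$. The iterated preimages of the point $\pi^{-1}(x_0)$ are dense in $\Sigma$ by primitivity. Hence $\pi^{-1}(G)$ is dense in $\Sigma$.

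For an edge $e$, let $R_e$ be the image of the cylinder of paths beginning with $e$. These sets are closed and cover $X$. The set $f(R_e)$ is the union of the $R_{e'}$ over the edges $e'$ that can follow $e$. A point of $G$ lies in only one $R_e$, and therefore in its interior. Since $G$ and $\pi^{-1}(G)$ are dense, the interiors of the sets $R_e$ are pairwise disjoint, and each $R_e$ is the closure of its interior.

Suppose that two distinct interior points of $R_e$ have the same image. As $f_X$ is open, some $x\in G$ then has two distinct preimages in $R_e$. But each such preimage equals $\pi(e\omega)$, where $\omega$ is the unique point of $\pi^{-1}(x)$. This contradiction proves (iv). The mesh is small when the levels of the sets $W_i$ are large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Let $J$ be the Julia set. By the main theorem of \cite{PRS03}, the TCE condition is equivalent to each of the following:
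\begin{enumerate}
\item[(1)] There are $r>0$ and $\lambda>1$ such that each $n$-pullback of a disk of radius $r$ centered in $J$ has diameter at most $\lambda^{-n}$.
\item[(2)] There is $\lambda>1$ such that $|(f^n)'(x)|\geq\lambda^n$ for each repelling periodic point $x$ of period $n$.
\end{enumerate}

Suppose that $f$ is TCE. Its Fatou set is then a union of attracting basins. Let $\fX_0$ be the complement of a finite union of disjoint closed disks, around the attracting periodic points, that $f$ maps into its own interior. Put $\fX_1\coloneqq f^{-1}(\fX_0)$. By (1), the Assumptions hold with $X=J$ and the spherical metric. No critical point in $J$ is periodic, so an orbit in $J$ passes through each critical point at most once. Thus $D$ is bounded, and Theorem~\ref{t:A} gives the required partition and factor map.

Conversely, let $\pi\colon\Sigma\to J$ be a finite-to-one H\"older factor map from a mixing subshift of finite type, which we may take to be an edge shift. There are $C>0$ and $\theta\in(0,1)$ such that the image of each cylinder of length $n$ has diameter at most $C\theta^n$. Let $x$ be a repelling periodic point. The finite set $\pi^{-1}(x)$ contains a periodic point $www\cdots$, where $w$ is a closed path, of length $\ell$ say.

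All cylinders are infinite, so there is a point $\omega'$ beginning with $w$ such that $\pi(\omega')\neq x$. Put $y_k\coloneqq\pi(w^k\omega')$. Then $f^\ell(y_{k+1})=y_k$ and $f^\ell(x)=x$, so $y_k\neq x$. Moreover, $\dist(y_k,x)\leq C\theta^{k\ell}$. Since $\dist(y_k,x)/\dist(y_{k+1},x)\to|(f^\ell)'(x)|$, we get $|(f^\ell)'(x)|\geq\theta^{-\ell}$. Hence (2) holds with $\lambda=1/\theta$.
\end{proof}

\section{Equilibrium states}\label{s:equilibrium}
We first identify the corrected entropy with an entropy on the shift.

\begin{lemma}\label{l:entropy}
For each Markov family whose map $\pi$ is onto, and each $\nu\in\cM(X,f)$,
\[
\hh(\nu)=\max\{h_m(\sigma):m\in\cM(\Sigma,\sigma),\ \pi_*m=\nu\}.
\]
\end{lemma}
\begin{proof}
By Corollary~\ref{c:fibers}~(ii) and \eqref{e:itin}, the integrand in Theorem~\ref{t:LW} equals $\limsup_n\frac1n\log\deg(f^n;x)$. Now $\log\deg(f^n;\cdot)$ is the $n$-th Birkhoff sum of the bounded Borel function $\log\deg(f;\cdot)$. By the ergodic theorem, the integral is $\int\log\deg(f;\cdot)\diff\nu$. The supremum is attained because the set of lifts of $\nu$ is compact and entropy on $\Sigma$ is upper semi-continuous.
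\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Let $\nu_j\to\nu$, and choose lifts $m_j$ with $h_{m_j}(\sigma)=\hh(\nu_j)$. Each limit point of $\{m_j\}$ is a lift of $\nu$. So Lemma~\ref{l:entropy} shows that $\hh$ is upper semi-continuous. With the Variational Principle, it also gives
\begin{equation}\label{e:pressure}
\hP(\phi)=P(\sigma,\phi\circ\pi)\qquad\text{for }\phi\in C(X).
\end{equation}
Each point of $\Sigma$ has $d$ preimages, so $\hP(0)=\log d$.

(i) Put $\mu_\phi\coloneqq\pi_*m_{\phi\circ\pi}$. By Lemma~\ref{l:entropy} and \eqref{e:pressure}, a measure attains the supremum in \eqref{e:hhat} if and only if it has a lift that is an equilibrium state for $\phi\circ\pi$. So $\mu_\phi$ is the only such measure. Its other properties are inherited from Proposition~\ref{p:SFT}~(i).

(ii) We have $h_\nu(f)\leq\hh(\nu)$, with equality exactly when $\nu(B)=0$. By (i), the identity $h_\nu(f)+\int\phi\diff\nu=\hP(\phi)$ therefore holds exactly when $\nu=\mu_\phi$ and $\mu_\phi(B)=0$. This proves everything except the isomorphism. If $\mu_\phi(B)=0$, then ergodicity and $\mu_\phi(O)>0$ give $\mu_\phi(G)=1$, where $G$ is the set in the proof of Theorem~\ref{t:A}. The map $\pi$ is injective over $G$.

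(iii) If an invariant measure charges $B$, then some point returns to $B$ infinitely often, and $D$ is infinite there. This is impossible under [\textbf{Deg}]. For the second assertion, note that $X$ is infinite, since $f_X$ is onto but not injective. As $\mu_\phi$ is ergodic with full support, it has no atoms, and almost every point has a dense orbit. So $\mu_\phi(B)=0$.
\end{proof}

Since each point of $\Sigma$ has $d$ preimages, the constant function is the leading eigenfunction of the transfer operator for the zero potential. Thus $m_0$ gives the $d$ preimages of a point equal conditional probability. By Theorem~\ref{t:A}~(i), for each bounded Borel function $\psi$ on $X$ and each $n\in\N$,
\begin{equation}\label{e:balanced}
\int\psi\diff\mu_0=\frac1{d^n}\int\sum_{y\in f^{-n}(x)}\deg(f^n;y)\,\psi(y)\diff\mu_0(x).
\end{equation}

\begin{remark}
If $\mu_0(B)=0$, then $(X,f,\mu_0)$ is isomorphic to the one-sided uniform Bernoulli shift on $d$ symbols. For rational maps, this is a theorem of D.~Heicklen and C.~Hoffman \cite{HH02}. Indeed, by the road coloring theorem \cite{Tr09}, the $d$ edges ending at each vertex can be relabeled by $1,\dots,d$ so that all paths spelling a certain word start at the same vertex. Reading the labels sends $m_0$ to the Bernoulli measure, and it is injective on the paths that spell this word infinitely often.
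\end{remark}

\section{Periodic points and zeta functions}\label{s:zeta}
By Corollary~\ref{c:fibers}~(iii), the shift counts a point $x\in\Fix(f^n)$ with the extra factor $\card\Fix(\kappa_x)$, which may differ from one. We correct this with a second Markov family, built from intersections.

\subsection{The family of intersections}
Let $R_i$ be the set of points having an itinerary with $i_0=i$. It is the image under $\pi$ of the paths starting at $i$, so it is a nonempty compact subset of $W_i$. For nonempty $S\subseteq I$, put $W_S\coloneqq\bigcap_{i\in S}W_i$ and $R_S\coloneqq\bigcap_{i\in S}R_i$.

Let $I^\sharp$ be the set of pairs $(S,W)$, where $W$ is a component of $W_S$ that meets $R_S$. It is finite, since $R_S$ is compact and the components of $W_S$ are open. The open set attached to the index $(S,W)$ is $W$.

Let $V$ be a pullback of $W$. For $i\in S$, let $V_i$ be the pullback of $W_i$ containing $V$. Put $S'\coloneqq\{\iota(i,V_i):i\in S\}$. Then $V\subseteq W_{S'}$, and we let $W'$ be the component of $W_{S'}$ containing $V$. Define $\iota^\sharp((S,W),V)\coloneqq(S',W')$.

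\begin{lemma}\label{l:sharp}
These data form a Markov family, and its coding map $\pi^\sharp\colon\Sigma^\sharp\to X$ is onto.
\end{lemma}
\begin{proof}
The set $V$ contains a preimage of a point of $W\cap R_S$, and this preimage lies in $R_{S'}$. So $(S',W')\in I^\sharp$.

Let $V$ now be an $N_0$-pullback of $W$, and let $(S'',W'')$ be the result of applying $\iota^\sharp$ to it $N_0$ times. For $i\in S$, let $t_i\in\cT_{N_0}$ have index $i$ and satisfy $V\subseteq|t_i|$. Then $S''=\{\iota^{N_0}t_i:i\in S\}$, so $\cl V\subseteq W_{S''}$. Being connected, $\cl V$ lies in $W''$, as Definition~\ref{d:family} requires.

Each itinerary $(i_k)$ of a point gives an itinerary $(\{i_k\},W_{i_k})$ in the new family. So $\pi^\sharp$ is onto by Proposition~\ref{p:fibers}.
\end{proof}

Fix a total order on $I$. An edge of the new graph from $(S',W')$ to $(S,W)$ determines a pullback $V$ of $W$, and hence a surjection $S\to S'$, $i\mapsto\iota(i,V_i)$. If $\card S=\card S'$, the \emph{sign} of the edge is the sign of this bijection with respect to the order. Along a path $\omega\in\Fix(\sigma^n|_{\Sigma^\sharp})$, the number $\card S$ is constant, and we denote it by $r(\omega)$. Let $\epsilon_n(\omega)$ be the product of the signs of the first $n$ edges.

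\begin{prop}[Trace formula]\label{p:trace}
For each $n\in\N$, the set $\Fix(f^n)$ is contained in $\pi^\sharp(\Fix(\sigma^n|_{\Sigma^\sharp}))$, hence is finite. For each $\phi\in C(X)$,
\[
Z_n(\phi)=\sum_{\omega\in\Fix(\sigma^n|_{\Sigma^\sharp})}(-1)^{r(\omega)-1}\epsilon_n(\omega)\,e^{S_n\phi(\pi^\sharp\omega)}.
\]
\end{prop}
\begin{proof}
Let $x\in\Fix(f^n)$, and let $\kappa=\kappa_x$ be the self-map of the nonempty set $I(x)$ from Corollary~\ref{c:fibers}~(iii). The corresponding map for the new family sends $(S,W)$ to the index with first entry $\kappa(S)$ whose set contains $x$. If $S\subseteq I(x)$ is nonempty and $\kappa(S)=S$, then each $i\in S$ is periodic under $\kappa$, so $x\in R_S$. The fixed points of the new map therefore correspond exactly to the nonempty unions $S$ of cycles of $\kappa$.

By Corollary~\ref{c:fibers}~(iii), each such $S$ gives $\deg(f^n;x)$ fixed points $\omega$ of $\sigma^n$ over $x$. They satisfy $r(\omega)=\card S$ and $\epsilon_n(\omega)=\sgn(\kappa|_S)$. If $S$ consists of $j$ cycles, then $(-1)^{\card S}\sgn(\kappa|_S)=(-1)^j$. The map $\kappa$ has some number $c\geq1$ of cycles, so the total coefficient of $e^{S_n\phi(x)}$ on the right-hand side is
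\[
\deg(f^n;x)\sum_{j=1}^{c}\binom cj(-1)^{j-1}=\deg(f^n;x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:D}}
Let $\Sigma_O\subseteq\Sigma$ and $\Sigma^\sharp_O\subseteq\Sigma^\sharp$ be the closed invariant sets of paths whose images in $X$ never enter $O$ under iteration.

\begin{lemma}\label{l:gap}
If $\phi$ is H\"older continuous, then the pressures of $\phi\circ\pi$ on $\Sigma_O$ and of $\phi\circ\pi^\sharp$ on $\Sigma_O^\sharp$ are smaller than $\hP(\phi)$.
\end{lemma}
\begin{proof}
There is nothing to prove for an empty set. Otherwise the pressure is attained by an invariant measure. Its projection $\nu$ satisfies $\nu(O)=0$, so $\nu\neq\mu_\phi$. By Lemma~\ref{l:entropy} and Theorem~\ref{t:C}~(i), the pressure is at most $\hh(\nu)+\int\phi\diff\nu<\hP(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
Let $Q_r$ be the matrix indexed by the $(S,W)\in I^\sharp$ with $\card S=r$, whose entries are the sums of the signs of the edges between two vertices. By Proposition~\ref{p:trace}, $Z_n(0)=\sum_r(-1)^{r-1}\tr Q_r^n$. Hence
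\[
\zeta_0(z)=\prod_r\det(1-zQ_r)^{(-1)^r}.
\]

Now let $\phi$ be H\"older continuous. By Corollary~\ref{c:fibers}~(iii), applied to both families, the terms with $r(\omega)=1$ in the trace formula add up to
\[
\sum_{x\in\Fix(f^n)}\card\Fix(\kappa_x)\,\deg(f^n;x)\,e^{S_n\phi(x)}=\sum_{\omega\in\Fix(\sigma^n|_\Sigma)}e^{S_n\phi(\pi\omega)}.
\]
This equals $e^{n\hP(\phi)}(1+O(\rho^n))$ by Proposition~\ref{p:SFT}~(iii) and \eqref{e:pressure}. A periodic path with $r(\omega)\geq2$ lies in $\Sigma^\sharp_O$, because $\tau_x$ is constant for $x\in O$. By Lemma~\ref{l:gap}, these terms contribute $O(\rho^ne^{n\hP(\phi)})$, after increasing $\rho<1$ if necessary. The statement about $\zeta_\phi$ follows by summing the series.
\end{proof}

\begin{cor}[Prime orbit theorem]\label{c:POT}
Suppose that no point of $B$ is periodic, as is the case for CXC systems. Let $\psi\colon X\to(0,+\infty)$ be H\"older continuous, and let $s_0>0$ solve $\hP(-s_0\psi)=0$. For a periodic orbit $\gamma$, put $\ell(\gamma)\coloneqq\sum_{x\in\gamma}\psi(x)$. If these lengths do not all lie in a discrete subgroup of $\R$, then
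\[
\card\{\gamma:\ell(\gamma)\leq T\}\sim\frac{e^{s_0T}}{s_0T}\qquad\text{as }T\to+\infty.
\]
\end{cor}
\begin{proof}
Measure the periodic orbits of $\sigma$ in $\Sigma$ by $\psi\circ\pi$. For $x\in\gamma$, the map $\kappa_x$ has a cycle of length at most $M=\card I$. So $\gamma$ has a periodic lift of length $j\ell(\gamma)$ with $1\leq j\leq M$. Hence the lengths for $\sigma$ do not lie in a discrete subgroup either. By the prime orbit theorem for weakly mixing suspension flows \cite[Chapter~6]{PP90}, the asymptotic formula holds for $\sigma$.

A periodic point whose orbit meets $O$ has exactly one lift, by Corollary~\ref{c:fibers}~(ii). So the periodic orbits of $f$ that meet $O$ correspond bijectively, with equal lengths, to those of $\sigma$ outside $\Sigma_O$. Each remaining orbit of $f$ has a lift of the same period in $\Sigma_O^\sharp$, by Proposition~\ref{p:trace}. By Lemma~\ref{l:gap} and the continuity of pressure, there is $s\in(0,s_0)$ for which $-s\psi$ lifts to a potential of negative pressure on both $\Sigma_O$ and $\Sigma_O^\sharp$. Then $\sum e^{-s\ell(\gamma)}$ converges over the remaining orbits of $f$ and of $\sigma$. Only $O(e^{sT})$ of them have length at most $T$.
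\end{proof}

\section{Level-$2$ large deviation principles and equidistribution}\label{s:LD}
We use the following form of the G\"artner--Ellis theorem; see \cite[Corollary~4.6.14]{DZ98}.

\begin{theorem}\label{t:GE}
Let $\{\Omega_n\}$ be Borel probability measures supported on a fixed compact subset of a locally convex Hausdorff space $E$. Suppose that $\Lambda(\psi)\coloneqq\lim_n\frac1n\log\int e^{n\langle\psi,\nu\rangle}\diff\Omega_n(\nu)$ exists, is finite, and is G\^ateaux differentiable on the dual space $E^*$. Then $\{\Omega_n\}$ satisfies the large deviation principle with rate function $\Lambda^*(\nu)=\sup_{\psi\in E^*}(\langle\psi,\nu\rangle-\Lambda(\psi))$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:E}]
First let $\phi$ be H\"older continuous. Let $E$ be the space of finite signed measures on $X$, with the weak topology defined by the H\"older continuous functions. These functions form $E^*$, and they are dense in $C(X)$. So $E$ is Hausdorff and induces the weak$^*$ topology on $\cP(X)$.

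In each of the three cases, we have for $\psi\in E^*$ that
\[
\Lambda(\psi)=\hP(\phi+\psi)-\hP(\phi).
\]
For periodic points this follows from Theorem~\ref{t:D}. For $(\Delta_n)_*\mu_\phi$ it follows from Proposition~\ref{p:SFT}~(ii) and \eqref{e:pressure}. For preimages it follows from the same results, because Theorem~\ref{t:A}~(i) gives
\[
\sum_{y\in f^{-n}(\pi\omega)}\deg(f^n;y)\,e^{S_n\psi(y)}=\sum_{\omega'\in\sigma^{-n}(\omega)}e^{S_n\psi(\pi\omega')}.
\]
By Proposition~\ref{p:SFT}~(i), $\Lambda$ is G\^ateaux differentiable, so Theorem~\ref{t:GE} applies.

The function equal to $-\hh$ on $\cM(X,f)$ and to $+\infty$ elsewhere is convex. It is lower semi-continuous on $E$ by Theorem~\ref{t:C}, and its Legendre transform is $\hP$. By the Fenchel--Moreau theorem, it is the Legendre transform of $\hP$. Therefore $\Lambda^*=I^\phi$ on $\cP(X)$. The only zero of $I^\phi$ is $\mu_\phi$, so the upper bound for closed sets gives $\Omega_n\to\delta_{\mu_\phi}$.

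Now let $\phi$ be merely continuous. The measure $\Omega_n$ is obtained from the one for the zero potential by multiplying by $\exp(n\int\phi\diff\nu)$ and normalizing. The tilted large deviation principle \cite[Theorem~III.17]{dH00} gives the rate function $I^0(\nu)-\int\phi\diff\nu$ minus its infimum, and this is $I^\phi$.
\end{proof}

Taking barycenters, we obtain the following consequence.

\begin{cor}[Equidistribution]
Let $\phi$ be H\"older continuous and let $Y_n$ be as in Theorem~\ref{t:E}. Then the measures $\sum_{y\in Y_n}\deg(f^n;y)\,e^{S_n\phi(y)}\Delta_n(y)$, normalized to have mass one, converge to $\mu_\phi$.
\end{cor}

\section{Entropy and degree}\label{s:examples}
In both examples, $\fX_0=\fX_1=X$ and the branch set has positive $\mu_0$-measure.

\subsection{Proof of Theorem~\ref{t:F}~(i)}
We compose a Latt\`es type map with a homeomorphism whose inverse is Lipschitz. The homeomorphism is chosen so that the branch values contain a set charged by every invariant measure near $\mu_0$.

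\smallskip
\textit{Step 1. The Latt\`es type map} (compare \cite{May97}). Let $\Gamma$ be the group of the maps $x\mapsto(\epsilon_jx_j+2v_j)_{j=1}^q$ of $\R^q$, where $v_j\in\Z$, $\epsilon_j=\pm1$, and $\prod_j\epsilon_j=1$. Let $\varpi\colon\R^q\to X\coloneqq\R^q/\Gamma$ be the projection, and give $X$ the quotient metric. The space $X$ is the double of the cube $[0,1]^q$, hence a $q$-sphere.

For an even integer $b\geq2$, put $L(\varpi(x))\coloneqq\varpi(bx)$. This is an FBC of degree $d=b^q$. Its local degree at $\varpi(x)$ is the ratio of the orders of the stabilizers of $bx$ and $x$. It has the following properties.
\begin{enumerate}
\item[(L1)] For $x,x'\in X$ and $y\in L^{-1}(x)$, some $y'\in L^{-1}(x')$ has $\dist(y,y')\leq\dist(x,x')/b$.
\item[(L2)] Each pullback under $L$ of a ball of radius $r<1/2$ has diameter at most $4\sqrt q\,r/b$.
\item[(L3)] $L^{-1}(Y)\subseteq B_L$, where $Y\coloneqq\varpi(\{1\}\times\{1\}\times[1/4,3/4]^{q-2})$.
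\end{enumerate}
For (L1), choose nearest lifts. For (L2), the ball centered at $\varpi(z)$ lifts into the product of the $r$-neighborhoods of the sets $\pm z_j+2\Z$, and the components of these neighborhoods have length at most $4r$. For (L3), if $\varpi(bx)\in Y$, then $bx$ has a stabilizer of order two. Since $b$ is even, $x$ has no integer coordinate, so its stabilizer is trivial.

Near $\varpi(1,1,\frac12,\dots,\frac12)$, the space $X$ is the product of a cone of angle $\pi$ with $\R^{q-2}$. So there is a bi-Lipschitz chart identifying the ball $B(0,5)\subseteq\R^q$ with an open subset of $X$, in which the points of $\Pi\coloneqq\{0\}^2\times\R^{q-2}$ lie in $Y$. All balls $B(a,r)$ below are Euclidean balls in this chart.

Call a map $G\colon\R^q\to\R^q$ \emph{admissible} if it is $2$-Lipschitz, is the identity outside $B(0,4)$, and maps $\cl B(0,4)$ into itself. Extended by the identity, it is a $\Lambda$-Lipschitz self-map of $X$, where $\Lambda\geq1$ depends only on the chart. Fix an even integer $b\geq16\sqrt q\,\Lambda$.

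\smallskip
\textit{Step 2. Expansion.} Let $H$ be an admissible homeomorphism and put $f\coloneqq H^{-1}\circ L$. Then $f$ is an FBC of degree $d$, and $f^{-1}(E)=L^{-1}(H(E))$ for $E\subseteq X$.

If $E$ is connected with $\diam E\leq\delta<1/(4\Lambda)$, then by (L2) the components of $f^{-1}(E)$ have diameter at most $8\sqrt q\,\Lambda\delta/b\leq\delta/2$. So [\textbf{Expans}] holds. By (L1) and induction, $f^{-k}(x)$ is $(2^{-k}\diam X)$-dense in $X$ for each $x$. So [\textbf{Irred}] holds. Moreover, there is $k_0$, independent of $H$, such that $f^{-k_0}(x)$ meets $B(0,1)$ for each $x$. By \eqref{e:balanced},
\begin{equation}\label{e:c}
\mu_0(B(0,1))\geq c\coloneqq d^{-k_0}.
\end{equation}
Fix positive integers $n_k$ with $\sum_{k\geq1}1/n_k\leq c/2$.

\smallskip
\textit{Step 3. The construction of $H$.} For $a\in\R^q$, $r>0$, and $\delta\in[0,1)$, define
\[
\chi^\delta_{a,r}(a+tu)\coloneqq a+\max\bigl\{\delta t,\,\min\{t,2(t-2r)\}\bigr\}\,u\qquad(t\geq0,\ |u|=1).
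\]
This map is $2$-Lipschitz, is the identity outside $B(a,4r)$, and is the homothety of ratio $\delta$ on $\cl B(a,2r)$. It is a homeomorphism if $\delta>0$, and it tends uniformly to $\chi^0_{a,r}$ as $\delta\to0$.

We construct finite sets $C_k$, numbers $r_k>0$ and $s_k\in(0,1]$, and homeomorphisms $T_k$ of $\R^q$ equal to the identity outside $B(0,4)$, such that:
\begin{enumerate}
\item[(a)] the balls $\cl B(a,4r_k)$, for $a\in C_k$, are disjoint and lie in $\cl B(0,4)$;
\item[(b)] on each of these balls, $T_k(x)=T_k(a)+s_k(x-a)$ and $T_k(a)\in\Pi$;
\item[(c)] $G_k\coloneqq T_k\circ\chi^0_k$ is admissible, where $\chi_k^\delta$ is the composition of the maps $\chi^\delta_{a,r_k}$, $a\in C_k$.
\end{enumerate}
Put $K_k\coloneqq\bigcup_{a\in C_k}\cl B(a,r_k)$. Then $G_k(K_k)$ is a finite subset of $\Pi$. We start with $C_1=\{0\}$, $r_1=s_1=1$, and $T_1=\mathrm{id}$.

Suppose that stage $k$ is complete. Write $\Phi_G(E)\coloneqq L^{-1}(G(E))$. The set
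\[
E_k\coloneqq\bigcup_{j=1}^{n_k}\Phi_{G_k}^j(K_k)
\]
is finite. Put $C_{k+1}\coloneqq C_k\cup(E_k\cap K_k)$.

Choose a diffeomorphism $\Theta$, compactly supported in $\bigcup_{a\in C_k}B(a,2r_k)$, such that near each $a'\in C_{k+1}\cap B(a,2r_k)$ it is a translation, and $\Theta(a')\in a+\Pi$. This is possible because $q\geq3$, so that $\Pi$ contains a line: move the points one at a time, along polygonal paths avoiding the others, to distinct points of $a+\Pi$.

Choose $r_{k+1}$ so small that the balls $\cl B(a',4r_{k+1})$, for $a'\in C_{k+1}$, are disjoint, each lies in some $B(a,2r_k)$, and $\Theta$ is a translation on each. Since $E_k$ is finite and $K_k$ is closed, there is $\epsilon_k>0$ such that
\begin{equation}\label{e:epsk}
x\in K_k\ \text{ and }\ \dist(x,E_k)\leq\epsilon_k\quad\Longrightarrow\quad x\in K_{k+1}.
\end{equation}

For $\delta\in(0,1)$, put $T_{k+1}\coloneqq T_k\circ\chi_k^\delta\circ\Theta$ and $s_{k+1}\coloneqq\delta s_k$. On $B(a,2r_k)$ we have $T_{k+1}(x)=T_k(a)+s_{k+1}(\Theta(x)-a)$, so (a) and (b) hold at stage $k+1$. The map $G_{k+1}$ has Lipschitz constant at most $2\delta\operatorname{Lip}(\Theta)$ on $\cl B(a,2r_k)$. It equals $T_k\circ\chi^\delta_k$ on the rest of $B(a,4r_k)$, where its local Lipschitz constant is at most $2s_k$. It equals $G_k$ outside the balls $B(a,4r_k)$. Moreover, $G_{k+1}\to G_k$ uniformly as $\delta\to0$. We fix $\delta$ so small that (c) holds and
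\[
\sup_{x\in X}\dist(G_{k+1}(x),G_k(x))\leq2^{j-k-1}\epsilon_j\qquad\text{for }1\leq j\leq k.
\]
This completes the induction. The maps $G_k$ converge uniformly to an admissible map $H$, and $\dist(H(x),G_k(x))\leq\epsilon_k$ for all $x$ and $k$.

The map $H$ is onto, as a uniform limit of surjections of $X$. For $j\geq k$, the map $T_k^{-1}\circ G_j$ sends each ball $\cl B(a,4r_k)$, $a\in C_k$, into itself and is the identity elsewhere. The same is then true of $T_k^{-1}\circ H$. Hence $H(x)=H(y)$ implies $|x-y|\leq8r_k$ for each $k$. Since $r_{k+1}\leq r_k/2$, the map $H$ is a homeomorphism.

\smallskip
\textit{Step 4. Entropy.} Let $f\coloneqq H^{-1}\circ L$ and $K\coloneqq\bigcap_kK_k$. For $x\in K$, all the points $G_k(x)$ lie in $\Pi\cap\cl B(0,4)$, so $H(K)\subseteq Y$. By (L3), $f^{-1}(K)\subseteq B$.

We claim that each point of $f^{-j}(K_k)=\Phi_H^j(K_k)$ lies within $\epsilon_k$ of $\Phi_{G_k}^j(K_k)$. Indeed, if $\dist(x,x')\leq\epsilon_k$, then $\dist(H(x),G_k(x'))\leq(1+\Lambda)\epsilon_k\leq b\epsilon_k$. So the claim follows from (L1) by induction on $j$.

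By \eqref{e:epsk}, $K_k\cap f^{-j}(K_k)\subseteq K_{k+1}$ for $1\leq j\leq n_k$. The sets $f^{-j}(K_k\setminus K_{k+1})$, $0\leq j\leq n_k$, are therefore pairwise disjoint. Thus each invariant measure $\nu$ satisfies $\nu(K_k\setminus K_{k+1})\leq1/n_k$, and so
\begin{equation}\label{e:nuB}
\nu(B)\geq\nu(K)\geq\nu(K_1)-c/2.
\end{equation}

Suppose that $h_{\mathrm{top}}(f)\geq\log d$. Since $h_\nu(f)\leq\hh(\nu)\leq\log d$, there are invariant measures $\nu_j$ with $\hh(\nu_j)\to\log d$ and $\nu_j(B)\to0$. By Theorem~\ref{t:C}, $\hh$ is upper semi-continuous with the unique maximum point $\mu_0$, so $\nu_j\to\mu_0$. As $K_1$ contains the open ball $B(0,1)$, \eqref{e:c} gives $\liminf_j\nu_j(K_1)\geq c$. This contradicts \eqref{e:nuB}. Hence $h_{\mathrm{top}}(f)<\log d$. \qed

\subsection{Proof of Theorem~\ref{t:F}~(ii)}
Let $\T\coloneqq\R/\Z$, let $\|t\|$ be the distance from $t$ to $0$, and put
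\[
V\coloneqq\bigl\{t\in\T:\|2^jt\|\geq2^{-k}\text{ for all }k\geq10\text{ and }0\leq j<k^2\bigr\}.
\]
This set is closed and contains no dyadic rational, so it is nowhere dense. Its Lebesgue measure is at least $1-\sum_{k\geq10}2k^22^{-k}>1/2$. Put $u(t)\coloneqq\dist(t,V)$ and
\[
X\coloneqq\bigl\{(t,s)\in\T\times[-1,1]^{\N_0}:|s_k|=u(2^{k+1}t)\text{ for all }k\bigr\},\qquad f(t,s)\coloneqq(2t,(s_1,s_2,\dots)).
\]
The space $X$ is compact. It is the union of the closed curves $\gamma_\epsilon(t)\coloneqq(t,(\epsilon_ku(2^{k+1}t))_k)$, where $\epsilon\in\{\pm1\}^{\N_0}$. The preimages of $(t,s)$ are the points $(t',(\pm u(t),s_0,s_1,\dots))$ with $2t'=t$. Since $V$ is nowhere dense, $f$ is an FBC of degree $4$, with $B=\{(t,s):2t\in V\}$.

For an open arc $J\subseteq\T$, the set $Q(J)\coloneqq\{k:2^{k+1}J\cap V=\emptyset\}$ is finite. Define the open set
\[
U(J,\epsilon)\coloneqq\{(t,s)\in X:t\in J\text{ and }\epsilon_ks_k>0\text{ for all }k\in Q(J)\}.
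\]
It is the union of the arcs $\gamma_{\epsilon'}(J)$, where $\epsilon'$ agrees with $\epsilon$ on $Q(J)$. Two such arcs meet if their sign sequences differ at a single index. The arcs for which $\epsilon'$ differs from $\epsilon$ at finitely many indices have dense union. So $U(J,\epsilon)$ is connected.

On $U(J,\epsilon)$, the coordinate $s_k$ varies by at most $2^{k+2}$ times the length of $J$. So the diameter of $U(J,\epsilon)$ tends to zero with that length, uniformly. In particular, $X$ is locally connected. For a short arc $J$, the pullbacks of $U(J,\epsilon)$ are sets of the same form over arcs of half the length, which gives [\textbf{Expans}]. If $2^nJ=\T$ and $n$ exceeds every element of $Q(J)$, then $f^n(U(J,\epsilon))=X$. This gives [\textbf{Irred}], and shows that $X$ is connected.

By \eqref{e:balanced}, the projection of $\mu_0$ to $\T$ is fixed by the operator that averages over preimages under doubling. It is therefore the Lebesgue measure, and $\mu_0(B)>0$. By Theorem~\ref{t:C}~(ii), $h_\nu(f)<\log4$ for each invariant measure $\nu$.

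It remains to show that $h_{\mathrm{top}}(f)=\log4$. Fix $k\geq10$. Consider random binary expansions in which each consecutive block of $k^2$ digits begins with $k+1$ zeros, while the other digits are independent and uniform. Averaging over $k^2$ shifts gives a measure $m_k$ on $\T$ that is invariant under doubling. It has entropy $(1-(k+1)/k^2)\log2$, and $m_k(V)=0$.

The map $(t,\epsilon)\mapsto\gamma_\epsilon(t)$ semiconjugates the product of doubling and the shift to $f$. It is injective on the set where the orbit of $t$ avoids $V$. So it carries the product of $m_k$ with the uniform Bernoulli measure to an $f$-invariant measure of entropy $(2-(k+1)/k^2)\log2$. Letting $k\to+\infty$, we get $h_{\mathrm{top}}(f)=\log4$, and no measure attains this value. \qed

\end{document}
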